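# A short proof that 5-colorable graphs have total chromatic number at most Δ + 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basavaraju, Chandran, Francis and Naskar proved that every 5-colorable graph of maximum degree $\Delta$ has a total coloring with $\Delta+3$ colors. We give a one-page proof. We remove a suitable subgraph of maximum degree at most two, and color it and the remainder from disjoint palettes. No conflicts arise, so nothing has to be recolored.

## 1. Introduction

Graphs are finite and simple unless called multigraphs. A *total coloring* of $G$ consists of a proper vertex coloring and a proper edge coloring in which no edge has the color of one of its ends. The least number of colors in a total coloring is $\chi''(G)$. We write $\chi$, $\chi'$ and $\Delta$ for the chromatic number, chromatic index and maximum degree.

**Theorem** (Basavaraju, Chandran, Francis and Naskar [1]). *If $\chi(G)\le 5$, then $\chi''(G)\le\Delta(G)+3$.*

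### Previous results

The Total Coloring Conjecture of Behzad and Vizing asserts that $\chi''\le\Delta+2$, and its weak form asserts that $\chi''\le\Delta+3$. Molloy and Reed [6] proved $\chi''\le\Delta+10^{26}$ for large $\Delta$, and Hind [5] proved $\chi''\le\chi'+2\lceil\sqrt{\chi}\,\rceil$. A bound of Chew [2], as quoted in [1], gives $\chi''\le\chi'+3\le\Delta+4$ when $\chi\le5$.

For $\chi\le4$ the weak conjecture has a folklore proof, recalled in [1]. One takes a $(\Delta+1)$-edge-coloring and recolors two of its color classes, which form paths and even cycles, from lists of size two.

To my knowledge, the only previous proof for $\chi=5$ is that of [1] (Theorem 5.1 in the arXiv version). It superimposes a vertex coloring and an edge coloring, and then removes the conflicts one at a time in three phases. The repair lemma shifts colors along a maximal alternating trail, defined using both the original and the current coloring, and must preserve six invariants.

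### What is new

The contribution of this note is a simpler proof of the full theorem. We choose the subgraph of maximum degree two *before* coloring any edges, and we allow it to contain odd cycles. Odd cycles do no harm, because the lists that a proper vertex coloring induces on the edges of an odd cycle are never all equal. This freedom lets us leave a spare color at every vertex of the fifth color class. The phases, invariants and repair lemma of [1] are then unnecessary.

The idea is clearest when $G$ is regular of even degree. Remove a 2-factor. Four colors suffice for this 2-factor together with four of the vertex classes. The remainder is $(\Delta-2)$-regular, so Vizing's theorem colors its edges with $\Delta-1$ further colors. Each vertex of the fifth class takes the one of these colors that it misses. The proof below adapts this to all graphs.

The lists come from the folklore argument. Giving some vertices of the fifth class a missing edge color is already a preliminary step in [1]. Alternating along an Euler tour is a standard device, and the way we list color a cycle is classical [3].

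### Tools

Besides Euler tours, we use two textbook theorems.

**Petersen's theorem** [7]. *Every $2k$-regular multigraph is the union of $k$ edge-disjoint 2-factors. Loops are allowed and contribute 2 to the degree.*

**Vizing's theorem, in Fournier's form** [8, 4]. *If a graph has maximum degree at most $k$, and no two vertices of degree $k$ are adjacent, then it has a proper $k$-edge-coloring.*

The second has the same proof as the bound $\chi'\le\Delta+1$ used in [1]. The standard proofs of both are recalled in the appendix. No result of [1] is used.

## 2. The proof

**Lemma.** *Let $I$ be an independent set in a graph $G$ of maximum degree $\Delta\ge2$. Then $G$ is the union of edge-disjoint spanning subgraphs $H$ and $R$ such that*

$$
\Delta(H)\le2,\qquad \Delta(R)\le\Delta-1,\qquad d_R(v)\le\Delta-2\ \text{ for all } v\in I. \tag{$*$}
$$

*Proof.* Double every edge of $G$ and add $\Delta-d_G(v)$ loops at each vertex $v$. The result is $2\Delta$-regular, so it splits into $\Delta$ 2-factors. Call two of them red and the others blue. Call an edge of $G$ *red* or *blue* if both its copies are, and *mixed* otherwise.

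Suppose that a vertex meets $r$ red, $b$ blue and $m$ mixed edges of $G$, and carries $\ell$ red loops. Then $2r+m+2\ell=4$ and $2b+m\le2\Delta-4$. Hence $m$ is even, and

$$
r+m/2\le2,\qquad b+m/2\le\Delta-2 .
$$

Put the red edges in $H$ and the blue edges in $R$. Each component of the graph formed by the mixed edges has an Euler tour. Since $I$ is independent, we can start the tour at a vertex outside $I$. Put its edges alternately in $R$ and $H$, beginning with $R$.

Every vertex now has $d_H=r+m/2$ and $d_R=b+m/2$, except for the starting vertex of a tour of odd length. There $d_H$ is smaller by one and $d_R$ is larger by one. Such a vertex is not in $I$, so $(*)$ holds. ∎

**Proof of the Theorem.** If $\Delta\le1$, three colors suffice, so let $\Delta\ge2$. Fix a proper coloring $c:V(G)\to\{0,1,2,3,4\}$ and put $I=c^{-1}(0)$. Choose $H$ and $R$ as in the Lemma, with $H$ having as many edges as possible.

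*Colors $5,\dots,\Delta+3$: the edges of $R$ and the vertices of $I$.*

No edge of $R$ joins two vertices of $R$-degree $\Delta-1$. Indeed, both ends would have $H$-degree at most 1, so we could move the edge to $H$ and preserve $(*)$. By Vizing's theorem in Fournier's form, we can properly color the edges of $R$ with the $\Delta-1$ colors $5,\dots,\Delta+3$. Each $v\in I$ has $d_R(v)\le\Delta-2$, so one of these colors appears on no edge at $v$. Give that color to $v$.

*Colors $1,2,3,4$: the edges of $H$ and the vertices outside $I$.*

Give each $v\notin I$ the color $c(v)$. Give each edge $uv$ of $H$ the list

$$
L(uv)=\{1,2,3,4\}\setminus\{c(u),c(v)\},
$$

which has at least two elements. We properly color the edges of $H$ from these lists. Each component of $H$ is a path or a cycle. Paths are colored greedily, and for a cycle there are two cases.

- Suppose all its lists are equal. For consecutive edges, $L(uv)=L(vw)$ forces $c(u)=c(w)$. So $c$ alternates between two values, and the cycle is even. Alternate two colors of the common list.
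- Otherwise there are consecutive edges $e,f$ with $L(e)\not\subseteq L(f)$. Give $e$ a color in $L(e)\setminus L(f)$, and continue greedily around the cycle so as to finish at $f$. Each edge, including $f$, needs to avoid only the color of its predecessor.

Every vertex and edge is now colored. The first palette has no conflict, by construction and because $I$ is independent. The second has none, because $c$ is proper and each list excludes the colors of the ends of its edge. The palettes are disjoint, so this is a total coloring with $\Delta+3$ colors. ∎

## Appendix: the two textbook theorems

These proofs are standard and are included only for completeness.

**Petersen's theorem.** Orient each component along an Euler tour. Split each vertex $v$ into $v^+$ and $v^-$, and replace each arc $u\to v$ by an edge $u^+v^-$. The resulting bipartite multigraph is $k$-regular, so by Hall's theorem it splits into $k$ perfect matchings. Each corresponds to a 2-factor. ∎

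**Vizing's theorem in Fournier's form.** We use induction on the number of edges, noting that the hypothesis passes to subgraphs. Let $x$ be a vertex of maximum degree and $xy_0$ an edge. Color all other edges by induction. Then $x$ misses a color $\alpha$. Every neighbor $y$ of $x$ has degree less than $k$, so it misses some color $\mu(y)$.

Take a maximal sequence $y_0,\dots,y_t$ of distinct neighbors of $x$ such that $xy_{i+1}$ has color $\mu(y_i)$ for all $i<t$. To *shift to $s$* is to give $xy_i$ the color $\mu(y_i)$ for each $i<s$ and leave $xy_s$ uncolored. Put $\beta=\mu(y_t)$. If $x$ misses $\beta$, shift to $t$ and give $xy_t$ the color $\beta$.

Otherwise, maximality gives $\beta=\mu(y_j)$ for a unique $j<t$. The vertices $x,y_j,y_t$ have degree at most one in the spanning subgraph of edges colored $\alpha$ or $\beta$. Its components are paths and cycles, so no component contains all three. Let $s$ be the smaller index in $\{j,t\}$ for which $y_s$ is not in the component of $x$, and interchange $\alpha$ and $\beta$ on the component of $y_s$. The edges at $x$ are unchanged, each $y_i$ with $i<s$ still misses $\mu(y_i)$, and both $x$ and $y_s$ now miss $\alpha$. Shift to $s$ and give $xy_s$ the color $\alpha$. ∎
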